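\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hopf algebras of square-free dimension]{Hopf algebras of square-free dimension have finite Morita classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra of square-free dimension over an algebraically closed field $\k$ of characteristic zero. We prove that $H$ has finitely many automorphisms and finitely many twists, and that only finitely many Hopf algebras are Morita equivalent to $H$. The first two conclusions fail in every dimension that is not square-free. Semisimplicity of $H$ is neither assumed nor proved.
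\end{abstract}

\maketitle

\section{Introduction}

Two questions run through the classification of Hopf algebras by dimension (see~\cite{BG13}): which dimensions force semisimplicity, and which admit only finitely many Hopf algebras? We work over an algebraically closed field $\k$ of characteristic zero, where Andruskiewitsch~\cite[Question~6.5]{And02} asked whether every square-free dimension forces semisimplicity. Zhu~\cite{Zhu94} answered this in prime dimension and Ng~\cite{Ng05} in dimension $2p$. Zhen, Liu and Yu~\cite{ZLY26} recently settled every dimension $pq$. The results in dimensions $p$ and $pq$ have since been extended to finite tensor categories~\cite{EGNO26,TC26}. For an arbitrary square-free dimension, the answer is known under extra hypotheses: Andruskiewitsch and Natale~\cite{AN01} treated pointed Hopf algebras, and Bao, Yu and Zheng~\cite{BYZ26} treated quasitriangular ones.

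A positive answer would have strong finiteness consequences. A semisimple Hopf algebra has finitely many automorphisms by Radford~\cite{Rad90}, and finitely many twists up to gauge equivalence by Ocneanu rigidity~\cite{ENO05}. \c{S}tefan~\cite{Ste97} showed that each dimension contains only finitely many semisimple Hopf algebras. All three statements fail without semisimplicity. In particular, Kaplansky's tenth conjecture, which predicted finitely many Hopf algebras in each dimension, was refuted in~\cite{AS98,BDG99,Gel98,Mul00}. Masuoka~\cite{Mas01} proved that each of these infinite families consists of cocycle deformations of a single Hopf algebra, while the later families of Etingof and Gelaki~\cite{EG02} consist of twists of a single Hopf algebra. Thus each of these families lies in one Morita equivalence class.

In this paper, we show that no such family exists in any square-free dimension. More precisely, let $H$ be an arbitrary Hopf algebra of square-free dimension. We prove that $H$ has finitely many automorphisms, that it is generated by its coradical, that it has finitely many twists, and that its Morita class contains only finitely many Hopf algebras (see Theorem~\ref{thm:main}). Each of the first three properties characterizes the square-free dimensions (see Theorem~\ref{thm:characterization}). These results fall short of answering Andruskiewitsch's question. We do not prove that $H$ is semisimple, and we do not exclude infinitely many Morita classes in one square-free dimension.

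Like~\cite{ZLY26}, the proof begins with congruences for traces. We apply them to cyclic shifts on the invariants of tensor powers, which were used by Kashina, Sommerh\"auser and Zhu~\cite{KSZ06} and by Kashina, Montgomery and Ng~\cite{KMN12} to study indicators. The cyclotomic factorization that we obtain along the way was observed for the known Nichols algebras (see~\cite{LL14}). The second half of the proof adapts the classical theory of maximal orders~\cite{Rei75} to module algebras, and it rests on Skryabin's projectivity theorem~\cite{Skr07}. The use of invariant theory to separate Hopf algebras comes from Datt, Kodiyalam and Sunder~\cite{DKS03} and Meir~\cite{Mei17}. The link between integrality of invariants and Hopf orders appears in work of Cuadra and Meir~\cite{CM16}.

Section~\ref{sec:prelim} collects the constructions and cited results that we need, and Section~\ref{subsec:idea} explains the strategy on the Taft algebra. The main theorem is proved in Section~\ref{sec:proof}.

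\section{Preliminaries}\label{sec:prelim}

We fix a Hopf algebra $H$ of finite dimension $n$ over $\k$, and write $\Delta(a)=a_1\otimes a_2$. Its antipode $S$ has finite order~\cite{Rad76}. We write $\Rep(H)$ for the category of finite-dimensional left $H$-modules. Our references for Hopf algebras and tensor categories are~\cite{Mon93} and~\cite{EG15}. No condition is imposed on $n$ unless it is stated.

\subsection{Gradings and cyclic shifts}\label{subsec:shifts}
A \emph{grading} of $H$ is a decomposition $H=\bigoplus_{i\in\mathbb Z}H_i$ for which all structure maps preserve degree. Equivalently, it is an algebraic action of $\k^\times$ by Hopf algebra automorphisms. It is \emph{trivial} if $H=H_0$. Negative degrees are allowed. For a degree-preserving operator $f$ on a finite-dimensional graded space $U$, set
\[
 \tr_t(f\,|\,U)=\sum_i\Tr(f|_{U_i})\,t^i .
\]

Fix a grading of $H$, put $\sigma=S^{-2}$, and set
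\[
 h(t)=\sum_i(\dim H_i)\,t^i,\qquad g_j(t)=\tr_t(\sigma^j\,|\,H).
\]
Let $\Lambda$ be a nonzero left integral of $H$. By uniqueness, $\Lambda$ is homogeneous of some degree $\delta$, and $\sigma(\Lambda)=\omega\Lambda$ for a root of unity $\omega$.

Let $U_m$ be the graded space of invariants in the $m$-th tensor power of the left regular module. Define $r_m\colon H^{\otimes m}\to H^{\otimes m}$ by
\[
 r_m(x^{(1)}\otimes\cdots\otimes x^{(m)})=x^{(2)}\otimes\cdots\otimes x^{(m)}\otimes\sigma(x^{(1)}).
\]
Then $r_m^m=\sigma^{\otimes m}$.

\begin{lemma}\label{lem:shift}
The operator $r_m$ preserves $U_m$, and
\begin{equation}\label{eq:full-shift}
 \tr_t(r_m^{mj}\,|\,U_m)=\omega^jt^\delta g_j(t)^{m-1}.
\end{equation}
If $p$ is a prime not dividing $j$ and $M\geq1$, then
\begin{equation}\label{eq:block-shift}
 \tr_t(r_{pM}^{Mj}\,|\,U_{pM})=\tr_t(r_p^j\,|\,U_p)\,g_j(t^p)^{M-1}.
\end{equation}
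\end{lemma}

\begin{proof}
Let $X,Y$ be $H$-modules. Since $S^{-1}(a_2)a_1=\varepsilon(a)1=a_2S^{-1}(a_1)$, a vector $u\in X\otimes Y$ is invariant if and only if
\[
 (a\otimes1)u=(1\otimes S^{-1}(a))u\qquad\text{for all }a\in H.
\]
Take $X=H$, $Y=H^{\otimes(m-1)}$ and $u\in U_m$. Then $(1\otimes a)u=(S(a)\otimes1)u$. Hence in $Y\otimes X$ we have
\[
 (a\otimes1)r_m(u)=(1\otimes\sigma S(a))r_m(u)=(1\otimes S^{-1}(a))r_m(u),
\]
so $r_m(u)\in U_m$.

Let $Y_0$ be the space $H^{\otimes(M-1)}$ with the trivial action of $H$. The map
\[
 H\otimes Y_0\longrightarrow H^{\otimes M},\qquad a\otimes y\longmapsto a_1\otimes a_2y,
\]
in which $a_2y$ denotes the diagonal action, is an isomorphism of $H$-modules. It preserves degree and commutes with $\sigma^{\otimes M}$. For $M=m$ it identifies $U_m$ with $\k\Lambda\otimes H^{\otimes(m-1)}$, which proves~\eqref{eq:full-shift}.

Now apply this isomorphism to each of the $p$ consecutive blocks of $H^{\otimes pM}$. We obtain $U_{pM}\cong U_p\otimes Y_0^{\otimes p}$. Under this identification $r_{pM}^M$ becomes $r_p\otimes\rho$, where $\rho$ moves the first copy of $Y_0$ to the end and applies $\sigma^{\otimes(M-1)}$ to it. As $p\nmid j$, the operator $\rho^j$ permutes the $p$ copies in a single cycle, and the composite around this cycle is $(\sigma^j)^{\otimes(M-1)}$. Its graded trace is therefore $g_j(t^p)^{M-1}$, and~\eqref{eq:block-shift} follows.
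\end{proof}

The congruences will come from the next lemma.

\begin{lemma}\label{lem:multiplicity}
Let $\k_0\subseteq\k$ be a finitely generated field and let $p$ be a prime. There is an integer $\beta\geq0$ with the following property. If $A$ is a matrix of any size over $\k_0$ whose order is a power of $p$, and $k\geq\beta$, then every eigenvalue $\xi\neq1$ of $A^{p^k}$ has multiplicity divisible by $p^{k-\beta}$.
\end{lemma}

\begin{proof}
The algebraic closure of $\mathbb Q$ in $\k_0$ has finite degree $e$ over $\mathbb Q$. Let $p^\beta$ be the largest power of $p$ dividing $e$. If $\zeta$ is a primitive $p^i$-th root of unity, then $[\k_0(\zeta):\k_0]=\varphi(p^i)/e_i$, where $e_i=[\k_0\cap\mathbb Q(\zeta):\mathbb Q]$ divides $e$.

All solutions of $\zeta^{p^k}=\xi$ have the same order $p^i$, and $i>k$. The Galois group of $\k_0(\zeta)/\k_0(\xi)$ permutes them freely and preserves their multiplicities as eigenvalues of $A$. Its order is $p^ke_{i-k}/e_i$, which is divisible by $p^{k-\beta}$.
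\end{proof}

\subsection{Module algebras and their bimodules}\label{subsec:bimodules}
Let $R$ be a commutative $\k$-algebra. By a \emph{module algebra over $R$} we mean a nonzero $R$-algebra $B$, free of finite rank, with an $R$-linear action of $H$ satisfying $a(xy)=(a_1x)(a_2y)$ and $a1=\varepsilon(a)1$. Let $B,B'$ be module algebras over $R$. An \emph{equivariant bimodule} is a $(B,B')$-bimodule $M$ over $R$ with an $R$-linear action of $H$ such that
\[
 a(xuy)=(a_1x)(a_2u)(a_3y)\qquad(a\in H,\ x\in B,\ u\in M,\ y\in B').
\]
The free equivariant bimodule on one generator is $B\otimes_R(R\otimes H)\otimes_RB'$. Thus equivariant bimodules are the left modules over an $R$-algebra $E(B,B')$, which is free over $R$ with
\begin{equation}\label{eq:rank}
 \operatorname{rank}E(B,B')=n\cdot\operatorname{rank}B\cdot\operatorname{rank}B'.
\end{equation}
This algebra is generated by its subalgebras $B$, $(B')^{\mathrm{op}}$ and $H$. Its construction commutes with base change and with finite direct products in each variable. For $B'=R$ it is the smash product $B\#H$.

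A module algebra over a field is \emph{$H$-simple} if it has no nonzero proper $H$-stable ideal. We use two results about such algebras. Part~(i) below follows from the theorem of Skryabin and Van Oystaeyen that artinian $H$-prime algebras are $H$-simple. It was extended to finite tensor categories in~\cite{CST25}.

\begin{lemma}[{\cite[\S4]{SVO06}, \cite[Theorems~3.5 and~7.6]{Skr07}}]\label{lem:skryabin}
Let $B$ be a module algebra over an algebraically closed field $\kappa\supseteq\k$.
\begin{enumerate}[(i)]
\item If $B$ has no nonzero nilpotent $H$-stable ideal, then $B$ is a finite direct product of $H$-simple module algebras.
\item If $B$ is $H$-simple and $M$ is a finite-dimensional equivariant right $B$-module, then $M^{\oplus r}$ is a free $B$-module for some $r\geq1$.
\end{enumerate}
\end{lemma}

The following consequence is the source of the square in our finiteness argument.

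\begin{lemma}\label{lem:square}
Let $B,B'$ be $H$-simple module algebras over $\kappa$, and let $M$ be a finite-dimensional $E(B,B')$-module. Then $\dim B\cdot\dim B'$ divides $(\dim M)^2$.
\end{lemma}

\begin{proof}
Let $X=\End_{B'}(M)$. Lemma~\ref{lem:skryabin}(ii) gives $\dim X=(\dim M)^2/\dim B'$. The formula $(af)(u)=a_1f(S(a_2)u)$ defines an action of $H$ on the algebra $X$ for which the algebra map $B\to X$ is $H$-linear. So $X$ is an equivariant $(B,B)$-bimodule.

Put $\lambda=\dim X/\dim B$. By Lemma~\ref{lem:skryabin}(ii) again, $\dim(X\otimes_BY)=\lambda\dim Y$ for every finite-dimensional left $B$-module $Y$. Iterating, we see that $\lambda^i\dim B$ is an integer for all $i\geq1$. Hence the rational number $\lambda$ is an integer.
\end{proof}

\subsection{Complementary pairs and the associated bialgebra}\label{subsec:pairs}
Let $L\supseteq\k$ be a field. A \emph{complementary pair} over $L$ consists of module algebras $B,B'$ over $L$, together with an isomorphism $E(B,B')\cong\End_L(V)$ for some $L$-vector space $V$.

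For a finite-dimensional $E(B,B)$-module $X$, set
\[
 F(X)=\Hom_{E(B,B')}(V,X\otimes_BV).
\]
Evaluation gives $F(X)\otimes_LV\cong X\otimes_BV$. It follows that $F$ is right exact, that $F(B)=L$, and that the maps
\[
 F(X)\otimes_LF(Y)\longrightarrow F(X\otimes_BY),\qquad f\otimes f'\longmapsto(\id_X\otimes f')\circ f,
\]
are isomorphisms which make $F$ a monoidal functor.

Let $\sH=\sH(B,B')$ be the algebra of natural endomorphisms of $F$, and let $P$ be the regular $E(B,B)$-module. By right exactness, $\sH$ is the commutant of the action of $\End_{E(B,B)}(P)$ on $F(P)$. In the same way, $\sH\otimes_L\sH$ is the algebra of natural endomorphisms of $(X,Y)\mapsto F(X)\otimes_LF(Y)$. Hence $\sH$ is a bialgebra: the coproduct of an element is its action on the spaces $F(X\otimes_BY)$, and its counit is its action on $F(B)$.

The coproduct can be computed from a single surjection $P^{\oplus r}\to P\otimes_BP$. So $\sH$ is obtained from the structure constants of the pair by finitely many operations of linear algebra. In particular, its formation commutes with field extensions. For a family of pairs over an irreducible variety, it also commutes with specialization from the generic point to the points of a dense open subset, on which the relevant ranks are constant.

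Write $\mathcal C=\Rep(H)$. Let $\mathcal C_B$ and ${}_B\mathcal C_{B'}$ denote the categories of right modules and of bimodules in $\mathcal C$. A finite-dimensional Hopf algebra $H'$ is \emph{Morita equivalent} to $H$ if $\Rep(H')$ is tensor equivalent to ${}_B\mathcal C_B$ for some $B$ such that $\mathcal C_B$ is an indecomposable exact module category. This holds exactly when the Drinfeld centers of $\Rep(H)$ and $\Rep(H')$ are braided equivalent, and it forces $\dim H'=n$ (see~\cite[\S\S7.12, 7.16 and~8.12]{EG15}). Twists and cocycle deformations of $H$ are examples.

\begin{lemma}\label{lem:morita}
Every Hopf algebra $H'$ Morita equivalent to $H$ is isomorphic to $\sH(B,B')$ for a complementary pair over $\k$ with $\dim B\leq n$ and $\dim B'\leq n$.
\end{lemma}

\begin{proof}
Write $\Rep(H')\simeq{}_B\mathcal C_B$. The forgetful functor makes the category of finite-dimensional vector spaces an exact module category over ${}_B\mathcal C_B$. By the correspondence between module categories over Morita equivalent categories~\cite[Theorem~3.31]{EO04}, this module category is equivalent to ${}_B\mathcal C_{B'}$ for some $B'$ with $\mathcal C_{B'}$ indecomposable and exact. Hence $E(B,B')$ is a matrix algebra and $F$ is monoidally isomorphic to the forgetful functor. So $\sH(B,B')\cong H'$.

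We may replace $B$ by the internal endomorphism algebra of a simple object of $\mathcal C_B$, since this does not change the module category~\cite[Theorem~3.17]{EO04}. Then $B$ is a simple $E(\k,B)$-module. By~\eqref{eq:rank}, we get $(\dim B)^2\leq n\dim B$. The same argument applies to $B'$.
\end{proof}

We call a module algebra $A$ over $L$ \emph{Galois} if the natural map $A\#H\to\End_L(A)$ is bijective. In this case $\dim_LA=n$, and $(A,L)$ is a complementary pair with $V=A$. Galois module algebras over $\k$ are the Galois objects of $H^*$~\cite[Theorem~8.3.3]{Mon93}. Their isomorphism classes correspond to isomorphism classes of fiber functors on $\Rep(H)$~\cite{Ulb89}, and hence to gauge equivalence classes of twists of $H$~\cite[\S5.14]{EG15}.

\subsection{Invariant functions}\label{subsec:invariants}
We will detect infinite families by the poles of invariant functions. Two standard facts are needed.

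\begin{lemma}\label{lem:git}
Let $\mathrm{GL}_n$ act on an affine variety $\mathcal V$ over $\k$, and suppose that no stabilizer contains an algebraic subgroup isomorphic to $\k^\times$. Then all stabilizers are finite. Moreover, on any infinite set of orbits, some invariant regular function takes infinitely many values.
\end{lemma}

\begin{proof}
A closed orbit is affine, so its stabilizers are reductive~\cite{Ric77}. They are then finite by hypothesis, and every closed orbit has dimension $n^2$. An orbit that is not closed contains a closed orbit of smaller dimension in its closure. Hence all orbits are closed. The last assertion holds because the ring of invariants is finitely generated and separates closed orbits~\cite[Chapter~1]{MFK94}.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $L$ be a finitely generated field extension of $\k$, and let $f\in L\setminus\k$. There are an algebraically closed field $\kappa\supseteq\k$ and an embedding $L\to\kappa((s))$ over $\k$ under which $f\notin\kappa[[s]]$.
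\end{lemma}

\begin{proof}
Choose a transcendence basis $f,f_2,\ldots,f_r$ of $L$. Let $\kappa$ be an algebraic closure of $\k(f_2,\ldots,f_r)$, and send $f$ to $s^{-1}$. By Puiseux's theorem, this extends to an embedding of $L$ in some $\kappa((s^{1/N}))$. Now rename $s^{1/N}$ as $s$.
\end{proof}

\subsection{Idea of the proof}\label{subsec:idea}
The Taft algebra shows how a square enters. Let $p$ be a prime and $\zeta$ a primitive $p$-th root of unity. For $\lambda\in\k$, set
\[
 A_\lambda=\k\langle u,x\mid u^p=1,\ x^p=\lambda,\ xu=\zeta ux\rangle .
\]
The Taft algebra is $T=A_0$, with $\Delta(u)=u\otimes u$ and $\Delta(x)=1\otimes x+x\otimes u$. The same formulas make each $A_\lambda$ a Galois object of $T$, and these objects are pairwise nonisomorphic~\cite{Mas94}.

The automorphisms $x\mapsto tx$ give a grading of $T$ with $h(t)=p(1+t+\cdots+t^{p-1})$. The prime $p$ occurs twice in $h(1)$: once as the common divisor of the coefficients, and once as the value of a cyclotomic polynomial. We will show that every nontrivial grading of a Hopf algebra produces a prime that occurs in both ways (see Lemma~\ref{lem:grading}). Lemma~\ref{lem:git} then applies to the variety of all Hopf algebras of a given square-free dimension.

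Next let $\lambda$ tend to infinity, by putting $\lambda=s^{-p}$ and $y=sx$. At $s=0$, the elements $u$ and $y$ generate a matrix algebra on which $T$ coacts through its group-like elements. This limit has no equivariant two-sided ideals other than zero and itself. However, the idempotents of $\k[yu^{-1}]$ split it into $p$ equivariant one-sided ideals of dimension $p$. Lemma~\ref{lem:square} permits such a splitting only because $\dim T$ has a square factor.

We will construct $H$-simple limits for every family of complementary pairs. When $n$ is square-free, the module $V$ cannot break up in the limit (see Lemma~\ref{lem:reduction}). Consequently no invariant function has a pole, and finiteness follows.

\section{Proof of the main theorem}\label{sec:proof}

We first exclude gradings, then construct the limits, and finally combine the two results.

\subsection{\texorpdfstring{{\boldmath$h(t)\mid h(t^p)$}}{h(t) divides h(t\textasciicircum p)}}
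Fix a grading of $H$ and use the notation of Section~\ref{subsec:shifts}. Let $c$ be the greatest common divisor of the numbers $\dim H_i$.

\begin{lemma}\label{lem:divisibility}
If $p$ is a prime not dividing $c$, then $h(t)$ divides $h(t^p)$ in $\k[t,t^{-1}]$.
\end{lemma}

\begin{proof}
Write the order of $\sigma$ as $p^\alpha j$ with $p\nmid j$. Set
\[
 g=g_j,\qquad\eta=\omega^j,\qquad\nu(t)=\tr_t(r_p^j\,|\,U_p).
\]
Let $\zeta$ be a primitive $p^{\alpha+1}$-th root of unity. Then $\eta^{p^\alpha}=1$, and $g,\nu\in\mathbb Z[\zeta][t,t^{-1}]$. Let $\k_0$ be the field generated by the structure constants of $H$ in a homogeneous basis, and choose $\beta$ as in Lemma~\ref{lem:multiplicity}.

Take $k\geq\max\{\alpha,\beta\}$ and $m=p^{k+1}$. The restriction $A$ of $r_m^j$ to $U_m$ has order dividing $p^{k+1+\alpha}$. On each homogeneous component it is given by a matrix over $\k_0$. By Lemma~\ref{lem:multiplicity}, the graded traces of $A^{p^k}$ and $A^{p^{k+1}}$ are both congruent to the graded dimension of $U_m$ modulo $p^{k-\beta}$. Lemma~\ref{lem:shift} therefore gives
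\begin{equation}\label{eq:congruence}
 \nu(t)\,g(t^p)^{p^k-1}\equiv t^\delta h(t)^{m-1}\equiv\eta\,t^\delta g(t)^{m-1}\pmod{p^{k-\beta}}
\end{equation}
in $\mathbb Z[\zeta][t,t^{-1}]$.

Let $v$ be the $p$-adic valuation of $\mathbb Q(\zeta)$. Extend it to $\mathbb Q(\zeta)(t)$ by letting the valuation of a polynomial be the least valuation of its coefficients. Since $p\nmid c$, we have $v(h(t))=v(h(t^p))=0$. The eigenvalues of $\sigma^j$ have $p$-power order, so $v(g-h)>0$. Also $v(h(t)^p-h(t^p))>0$. If $v(z-1)>0$, then $z^{p^k}\to1$ as $k\to\infty$. Hence
\[
 \Bigl(\frac{g(t)}{h(t)}\Bigr)^{p^{k+1}}\longrightarrow1,\qquad
 \Bigl(\frac{h(t)^p}{h(t^p)}\Bigr)^{p^k}\longrightarrow1.
\]

Divide the second congruence in~\eqref{eq:congruence} by $t^\delta h(t)^{m-1}$ and let $k\to\infty$. This gives $g=\eta h$. Substitute this in the first congruence and multiply by $h(t)h(t^p)^{1-p^k}$, which has valuation zero. We find that
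\[
 \eta^{-1}\nu(t)h(t)-t^\delta h(t^p)\Bigl(\frac{h(t)^p}{h(t^p)}\Bigr)^{p^k}\longrightarrow0.
\]
Thus $\nu(t)h(t)=\eta\,t^\delta h(t^p)$.
\end{proof}

\begin{lemma}\label{lem:grading}
Every prime dividing $n/c$ divides $c$. In particular, if $n$ is square-free, then every grading of $H$ is trivial.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:divisibility}, the finite set of nonzero roots of $h$ is closed under taking $p$-th powers, for every prime $p\nmid c$. So these roots are roots of unity. By Gauss's lemma,
\[
 h(t)=c\,t^{i}\,\Phi_{m_1}(t)\cdots\Phi_{m_r}(t)
\]
for some $i\in\mathbb Z$ and cyclotomic polynomials $\Phi_{m_l}$. All $m_l$ exceed $1$, since $h(1)=n\neq0$.

Suppose that a prime $p$ divides $n/c=\prod_l\Phi_{m_l}(1)$. Then some $m_l$ is a power of $p$. If $p\nmid c$, repeatedly raising a root of $\Phi_{m_l}$ to the $p$-th power would show that $h(1)=0$. Hence $p\mid c$, and so $p^2\mid n$. Finally, a nontrivial grading has at least two nonzero components, so that $n/c\geq2$.
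\end{proof}

\subsection{\texorpdfstring{{\boldmath$E(\Gamma,\Gamma')$} is a maximal order}{E is a maximal order}}
Let $\kappa\supseteq\k$ be algebraically closed. Set
\[
 K=\kappa((s)),\qquad\cO=\kappa[[s]],\qquad K_N=\kappa((s^{1/N})),\qquad\cO_N=\kappa[[s^{1/N}]].
\]
From now on $v$ denotes the valuation with $v(s)=1$. An \emph{order} in a module algebra over $K_N$ is an $H$-stable unital $\cO_N$-subalgebra $\Gamma$ which is a full lattice. Its \emph{reduction} is the module algebra $\overline\Gamma=\Gamma/s^{1/N}\Gamma$ over $\kappa$. Orders exist: if $Y$ is an $H$-stable full lattice, then $\cO_N1+s^iY$ is an order for large $i$.

Fix a complementary pair $(B,B')$ over $K$, and identify $E(B,B')$ with $\End_K(V)$.

\begin{lemma}\label{lem:orders}
For some $N$, there are orders $\Gamma\subseteq K_N\otimes_KB$ and $\Gamma'\subseteq K_N\otimes_KB'$ whose reductions have no nonzero nilpotent $H$-stable ideals.
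\end{lemma}

\begin{proof}
Replacing $N$ by a multiple does not change a reduction. So it is enough to construct $\Gamma$, the argument for $\Gamma'$ being the same. Fix orders $\Gamma_0\subseteq B$ and $\Gamma_0'\subseteq B'$, and put $d=\dim_KB$.

For a $K$-basis $\mathbf e=(e_1,\ldots,e_d)$ of $B$ and $w\in\frac1N\mathbb Z^d$, where $N$ is arbitrary, set
\[
 \Gamma(\mathbf e,w)=\bigoplus_{i=1}^d\cO_N\,s^{-w_i}e_i,\qquad
 \mu(\mathbf e,w)=\sum_{i=1}^dw_i-v(\det\mathbf e).
\]
The determinant is taken with respect to a basis of $\Gamma_0$, so $\mu$ depends only on the lattice. Call $(\mathbf e,w)$ \emph{admissible} if this lattice is an order containing $\Gamma_0$. A basis of $\Gamma_0$ with $w=0$ is admissible. We claim that $\mu$ attains a maximum on admissible pairs.

We first show that $\mu$ is bounded. Let $\Gamma=\Gamma(\mathbf e,w)$ be admissible. For $x\in\Gamma$ and $y\in E(\Gamma_0,\Gamma_0')$, the product $xy$ lies in the finite $\cO_N$-algebra $E(\Gamma,\cO_N\Gamma_0')$. Hence its trace on $K_N\otimes_KV$ lies in $\cO_N$. The trace form of $\End_K(V)$ is nondegenerate, and $E(\Gamma_0,\Gamma_0')$ is a full lattice. Thus $\Gamma\subseteq s^{-C}\cO_N\Gamma_0$ for an integer $C$ that does not depend on $\Gamma$ or $N$. So $\mu\leq dC$.

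Now fix $\mathbf e$. For $a$ in a basis of $H$ and $\gamma$ in a basis of $\Gamma_0$, write
\[
 e_ie_j=\sum_lm_{ij}^le_l,\qquad ae_i=\sum_la_i^le_l,\qquad\gamma=\sum_l\gamma^le_l.
\]
Admissibility is equivalent to the inequalities
\begin{equation}\label{eq:polytope}
 w_i+w_j-w_l\leq v(m_{ij}^l),\qquad w_i-w_l\leq v(a_i^l),\qquad-w_l\leq v(\gamma^l),
\end{equation}
whose right sides lie in $\mathbb Z\cup\{\infty\}$. They define a rational polyhedron in $\mathbb R^d$. On it each $w_l$ is bounded below, and $\sum_lw_l$ is bounded above because rational points are dense. So the polyhedron is bounded, and if it is nonempty, $\mu$ is maximal at a vertex.

The left sides of~\eqref{eq:polytope} belong to a finite set of integral linear forms that depends only on $d$. By Cramer's rule, there is an integer $N$, independent of $\mathbf e$, such that all vertices lie in $\frac1N\mathbb Z^d$. The maxima for the various bases therefore form a subset of $\frac1N\mathbb Z$ which is bounded above. This proves the claim.

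Choose $\Gamma=\Gamma(\mathbf e,w)$ with $w\in\frac1N\mathbb Z^d$ and $\mu$ maximal. Let $J$ be the largest nilpotent $H$-stable ideal of $\overline\Gamma$. The cyclic group $G=\operatorname{Gal}(K_N/K)$ preserves $\Gamma$. It acts on $\overline\Gamma$ by automorphisms of module algebras over $\kappa$, so it preserves every power of $J$.

Choose a basis $\overline x_1,\ldots,\overline x_d$ of $\overline\Gamma$ consisting of $G$-eigenvectors, such that each power of $J$ is spanned by part of the basis. Let $\ell_i\geq0$ be maximal with $\overline x_i\in J^{\ell_i}$. Lift $\overline x_i$ to a $G$-eigenvector $x_i\in\Gamma$. Then $x_i=s^{-w_i'}e_i'$ with $e_i'\in B$ and $w_i'\in\frac1N\mathbb Z$. By Nakayama's lemma, $\Gamma=\Gamma(\mathbf e',w')$.

Consider~\eqref{eq:polytope} for $(\mathbf e',w')$. If an inequality of the first kind is an equality, then $\overline x_l$ occurs in $\overline x_i\overline x_j$, so $\ell_l\geq\ell_i+\ell_j$. If one of the second kind is an equality, then $\overline x_l$ occurs in $a\overline x_i$, so $\ell_l\geq\ell_i$. Those of the third kind are preserved when $w'$ increases. Hence $(\mathbf e',w'+\epsilon\ell)$ is admissible for small rational $\epsilon>0$. The maximality of $\mu$ forces $\ell=0$, that is, $J=0$.
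\end{proof}

We now bring in the hypothesis on $n$. After extending scalars to $K_N$ and renaming the uniformizer, we may assume that the orders $\Gamma,\Gamma'$ of Lemma~\ref{lem:orders} are defined over $\cO$.

\begin{lemma}\label{lem:reduction}
If $n$ is square-free, then $E(\Gamma,\Gamma')=\End_\cO(V_\cO)$ for a full lattice $V_\cO\subseteq V$.
\end{lemma}

\begin{proof}
Put $\mathcal E=E(\Gamma,\Gamma')$. Since $\cO$ is complete, central idempotents of $\mathcal E/s\mathcal E=E(\overline\Gamma,\overline{\Gamma'})$ lift to central idempotents of $\mathcal E$. These are central in $\End_K(V)$, so they equal $0$ or $1$. By Lemma~\ref{lem:skryabin}(i), both $\overline\Gamma$ and $\overline{\Gamma'}$ are therefore $H$-simple.

Choose an $\mathcal E$-stable full lattice $V_\cO$, and let $M$ be a nonzero submodule of $V_\cO/sV_\cO$. Write $D=\dim_KV$. By~\eqref{eq:rank} and Lemma~\ref{lem:square},
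\[
 n\Bigl(\frac{\dim M}{D}\Bigr)^2=\frac{(\dim M)^2}{\dim\overline\Gamma\cdot\dim\overline{\Gamma'}}\in\mathbb Z.
\]
Thus the square of the reduced denominator of $(\dim M)/D$ divides $n$. As $n$ is square-free, $D$ divides $\dim M$. It follows that $V_\cO/sV_\cO$ is simple. Burnside's theorem and Nakayama's lemma now show that the inclusion $\mathcal E\subseteq\End_\cO(V_\cO)$ is an equality.
\end{proof}

\begin{lemma}\label{lem:hopf-order}
Suppose that $n$ is square-free and that $\sH=\sH(B,B')$ is a Hopf algebra. Then $\sH$ has a basis in which all its structure constants, including those of the antipode, lie in $\cO$.
\end{lemma}

\begin{proof}
For a finitely generated $E(\Gamma,\Gamma)$-module $X$, set
\[
 F_\cO(X)=\Hom_{E(\Gamma,\Gamma')}(V_\cO,X\otimes_\Gamma V_\cO).
\]
By Lemma~\ref{lem:reduction}, evaluation gives $F_\cO(X)\otimes_\cO V_\cO\cong X\otimes_\Gamma V_\cO$. As in Section~\ref{subsec:pairs}, $F_\cO$ is therefore a right exact monoidal functor. Moreover, $K\otimes_\cO F_\cO(X)=F(K\otimes_\cO X)$. Let $F^\circ(X)$ be the image of $F_\cO(X)$ in this space. It is a full lattice, $F^\circ$ preserves surjections, and
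\[
 F^\circ(X\otimes_\Gamma Y)=F^\circ(X)\otimes_\cO F^\circ(Y),\qquad F^\circ(\Gamma)=\cO.
\]

Let $P$ be the regular $E(\Gamma,\Gamma)$-module, and put $\mathcal H=\sH\cap\End_\cO(F^\circ(P))$. This is a subalgebra and a full lattice in $\sH$. It is also an $\cO$-module direct summand of $\End_\cO(F^\circ(P))$. Every $X$ is a quotient of a finite sum of copies of $P$, so by naturality $\mathcal H$ preserves every $F^\circ(X)$.

Taking $X=\Gamma$ gives $\varepsilon(\mathcal H)\subseteq\cO$. Taking $X=P\otimes_\Gamma P$ gives
\[
 \Delta(\mathcal H)\subseteq(\sH\otimes_K\sH)\cap\End_\cO\bigl(F^\circ(P)\otimes_\cO F^\circ(P)\bigr)=\mathcal H\otimes_\cO\mathcal H.
\]

It remains to treat the antipode. Define $W(x\otimes y)=x_1\otimes x_2y$ on $\mathcal H\otimes_\cO\mathcal H$. Since $\sH$ is a Hopf algebra, $\det W\neq0$. Taking determinants in the pentagon identity $W_{12}W_{13}W_{23}=W_{23}W_{12}$ shows that $\det W$ is a root of unity. So $W$ is invertible over $\cO$. The antipode is $x\mapsto(\varepsilon\otimes\id)W^{-1}(x\otimes1)$, and hence it preserves $\mathcal H$. Any $\cO$-basis of $\mathcal H$ has the required property.
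\end{proof}

\subsection{The main theorem}
All the ingredients are now in place.

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra of square-free dimension $n$ over an algebraically closed field $\k$ of characteristic zero.
\begin{enumerate}[(i)]
\item The group of Hopf algebra automorphisms of $H$ is finite.
\item The algebra $H$ is generated by its coradical.
\item Up to gauge equivalence, $H$ has finitely many twists.
\item Up to isomorphism, only finitely many Hopf algebras are Morita equivalent to $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathcal V$ be the affine variety of Hopf algebra structures on $\k^n$, with the structure constants as coordinates. The stabilizers for the action of $\mathrm{GL}_n$ are the automorphism groups. A copy of $\k^\times$ in a stabilizer would give a nontrivial grading of a Hopf algebra of dimension $n$, contrary to Lemma~\ref{lem:grading}. So Lemma~\ref{lem:git} applies to $\mathcal V$, and all stabilizers are finite.

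(ii) The standard filtration of Andruskiewitsch and Cuadra~\cite{AC13} yields a graded Hopf algebra of dimension $n$. Its component of degree zero is the subalgebra of $H$ generated by the coradical. By Lemma~\ref{lem:grading}, this component has dimension $n$.

(iii) Let $\mathcal W$ be the variety of Galois module algebra structures on $\k^n$. It is affine, since it is defined by polynomial equations and by the nonvanishing of the determinant of $A\#H\to\End(A)$.

Let $\phi$ be an automorphism of a Galois module algebra $A$. Twisting the right action of $A$ on itself by $\phi$ gives an $E(A,A)$-module $A_\phi$, which is already simple over $A\#H$. An isomorphism $A_\phi\to A_\psi$ is $A\#H$-linear, hence scalar, and so $\phi=\psi$. Since $E(A,A)$ has finitely many simple modules, $A$ has finitely many automorphisms. Thus Lemma~\ref{lem:git} applies to $\mathcal W$.

Suppose that $\mathcal W$ has infinitely many orbits. Then some invariant regular function $f$ is nonconstant on an irreducible component. Applying Lemma~\ref{lem:pole} to its function field, we obtain a Galois module algebra $A$ over $K=\kappa((s))$ with $f(A)\notin\cO$.

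Apply Lemmas~\ref{lem:orders} and~\ref{lem:reduction} to the pair $(A,K)$. After a finite extension of $K$, we find an order $\Gamma\subseteq A$ such that $\Gamma\#H=\End_\cO(V_\cO)$. This is a maximal order of $\End_K(A)$ contained in $\End_\cO(\Gamma)$, so the two are equal. A basis of $\Gamma$ therefore defines a point of $\mathcal W$ over $\cO$. By invariance $f(A)\in\cO$, a contradiction.

(iv) Suppose that the Morita class of $H$ contains infinitely many Hopf algebras. By the proof of~(i) and Lemma~\ref{lem:git}, some invariant regular function $f$ on $\mathcal V$ takes infinitely many values on them. Lemma~\ref{lem:morita} gives complementary pairs $z_1,z_2,\ldots$ over $\k$ such that each $\sH(z_i)$ is a Hopf algebra of dimension $n$ and the values $f(\sH(z_i))$ are distinct. We may assume that the dimensions of the two algebras in $z_i$ do not depend on $i$.

After choosing bases, the $z_i$ are points of one affine variety of complementary pairs. Their Zariski closure has an irreducible component $Z$ of positive dimension, and those $z_i$ which lie in $Z$ are dense in it. The generic point of $Z$ is a complementary pair $(B,B')$ over $L=\k(Z)$.

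By Section~\ref{subsec:pairs}, the bialgebra $\sH=\sH(B,B')$ specializes to $\sH(z)$ for all $z$ in a dense open subset of $Z$. This subset contains infinitely many $z_i$. It follows that $\dim_L\sH=n$ and that the map $x\otimes y\mapsto x_1\otimes x_2y$ has nonzero determinant, so $\sH$ is a Hopf algebra. It also follows that $f(\sH)\in L\setminus\k$.

Use Lemma~\ref{lem:pole} to embed $L$ in $K$ so that $f(\sH)\notin\cO$. After a finite extension of $K$, Lemma~\ref{lem:hopf-order} provides a basis with structure constants in $\cO$. Since $f$ is an invariant polynomial in these constants, $f(\sH)\in\cO$. This contradiction completes the proof.
\end{proof}

By part~(iv), an infinite family of Hopf algebras of one square-free dimension would have infinitely many inequivalent Drinfeld centers. For the other three parts, the hypothesis on the dimension cannot be weakened.

\begin{theorem}\label{thm:characterization}
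For a positive integer $n$, the following are equivalent.
\begin{enumerate}
\item The integer $n$ is square-free.
\item Every Hopf algebra of dimension $n$ over $\k$ has finitely many automorphisms.
\item Every Hopf algebra of dimension $n$ over $\k$ is generated by its coradical.
\item Every Hopf algebra of dimension $n$ over $\k$ has finitely many twists up to gauge equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies the other conditions. Conversely, let $p^2\mid n$ for a prime $p$. Let $T$ be the Taft algebra of Section~\ref{subsec:idea}, and let $C$ be a cyclic group of order $n/p^2$. Then $T\otimes\k C$ has the automorphisms $x\mapsto tx$ for $t\in\k^\times$, and its coradical is a proper subalgebra. Its Galois objects $A_\lambda\otimes\k C$ are pairwise nonisomorphic, because $A_\lambda$ is recovered by taking $\k C$-coinvariants. So $(T\otimes\k C)^*$ has infinitely many inequivalent twists.
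\end{proof}

\end{document}
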